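# Traveling fronts for dissipative BBM equations with general dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The BBM equation with viscosity has traveling fronts of every amplitude, as a phase-plane argument shows. We prove that such fronts exist for every convex flux when the dispersion and the viscosity are replaced by general Fourier multipliers. The dispersion may have any order, sign and size, and the fronts need not be monotone. For nonconvex fluxes we give an area condition that guarantees a front for all these multipliers. This condition is also necessary when the chord meets the flux at most once on each side of the shock. Finally, we show that uniqueness can fail: after a change of its symbol on a bounded set of wave numbers, the dissipative BBM equation has two different fronts with the same end states.

PACS numbers: 02.30.Jr, 02.30.Rz, 47.35.Jk

## I. Introduction

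The KdV equation and the equation of Benjamin, Bona and Mahony [1] both come from approximating the dispersion relation of water waves at small wave numbers. With a viscosity $\nu>0$ they become models of bores. For
$$u_t+u_x+uu_x-u_{xxt}=\nu u_{xx},\tag{1.1}$$
Mancas, Spradlin and Khanal [2] proved that for every speed $c\ne0$ and every $k>0$ a traveling wave joins $c-1+k$ to $c-1-k$. They also found Weierstrass solutions when $k$, $c$ and $\nu$ satisfy one relation. The profiles solve a second order ODE, which Bona and Schonbek [3] had studied for the KdV–Burgers equation.

More accurate dispersion relations, and other damping laws, do not lead to a planar system. We therefore consider
$$u_t+f(u)_x+b(D)u_t+m(D)u_x+n(D)u=0,\tag{1.2}$$
where $f\in C^1(\mathbb R)$ and the multipliers have real even symbols $b,m,n$. Our convention is $\hat v(\xi)=\int e^{-i\xi x}v\,dx$. Linear waves about $u=0$ have the frequency
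$$\omega(\xi)=\frac{\xi\,(f'(0)+m(\xi))-i\,n(\xi)}{1+b(\xi)},$$
so $b$ and $m$ describe dispersion and $n$ describes damping. Equation (1.1) is the case $f=u+u^2/2$, $b=\xi^2$, $m=0$, $n=\nu\xi^2$.

Barker, Bronski, Hur and Yang [4] developed a stability theory for fronts of $u_t+uu_x=u_{xx}+\mathcal Lu$ with a general multiplier $\mathcal L$. Stanislavova and Stefanov [5] added decay rates, and Li and Stanislavova [6] adapted the method to (1.1). For general $\mathcal L$ this theory assumes that a front exists, and it yields uniqueness only under a spectral hypothesis [5, §§1.1–1.2].

Section II proves existence for (1.2). Section III shows that our condition on the flux is sharp, and Section IV shows that uniqueness can fail.

## II. Existence of dissipative fronts

Outside the second order case, existence has been proved for particular operators. Examples are fourth order dissipation [7], convolution with a positive kernel [8], and a one-sided fractional derivative combined with KdV dispersion [9].

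The closest general result is the Conley–Floer theory of Bakker and van den Berg [10], which needs no comparison principle and also treats systems. In our notation it concerns $n=\nu\xi^2$ and a bounded dispersive operator with an exponentially localized kernel. Here the dispersion may be unbounded, the kernels may decay slowly, and the damping is general.

We deform the profile equation to that of Burgers and follow its solutions. Continuation is a standard tool for traveling waves [11, 12], and the use of energy to prevent fronts from splitting is familiar from Morse theory and from [10]. The work lies in proving an energy identity and compactness for kernels that are only integrable.

### A. Statement

Fix $u_->u_+$ and put
$$c=\frac{f(u_-)-f(u_+)}{u_--u_+},\qquad g(u)=f(u)-f(u_+)-c(u-u_+),\qquad G'=g.$$
We seek $u=\phi(x-ct)$ with $\phi(\pm\infty)=u_\pm$, and from now on $x$ denotes the moving coordinate. One integration of (1.2) gives
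$$\ell(D)\phi=g(\phi),\qquad \ell(\xi)=c\,b(\xi)-m(\xi)+i\,n(\xi)/\xi .\tag{2.1}$$
We assume that $\ell$ is continuous on $\mathbb R$, is $C^1$ away from $0$, and vanishes at $0$. We also assume that, for some $\alpha\in(0,1]$ and $C>0$:

- **(S1)** $n(\xi)>0$ for $\xi\neq0$, and $n(\xi)\ge C^{-1}|\xi|^{1+\alpha}$ for $|\xi|\ge1$.
- **(S2)** $|\xi\ell'(\xi)|\le C|\xi|^\alpha$ for $0<|\xi|\le1$, and $|\xi\ell'(\xi)|\le C|\ell(\xi)|$ for $|\xi|\ge1$.

For example, $b$ and $m$ may be any finite real combinations of the powers $|\xi|^a$ with $a>0$, the Whitham symbol $\sqrt{\tanh\xi/\xi}-1$, and the intermediate long wave symbol $\xi\coth\xi-1$. At the same time $n$ may be any finite positive combination of powers $|\xi|^\beta$ with $\beta>1$.

With $\hat R=(1+\ell)^{-1}$, equation (2.1) becomes
$$\phi=R*F(\phi),\qquad F(u)=u+g(u).\tag{2.2}$$
A *front* is a continuous solution of (2.2) with $\phi(\pm\infty)=u_\pm$. We call a real kernel $R\in L^1(\mathbb R)$ *admissible* if $\int R=1$ and
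$$-\xi\operatorname{Im}\hat R(\xi)\ge d(\xi)\,|\hat R(\xi)|^2\tag{2.3}$$
for some continuous even $d$ that is positive for $\xi\ne0$ and satisfies $\int_1^\infty d(\xi)^{-1}d\xi<\infty$. The kernel may change sign.

Our hypotheses on the flux are as follows.

- **(G1)** The zeros of $g$ are simple. For some $p\ge1$ and all large $|u|$, we have $|g(u)|\ge C^{-1}|u|^p$ and $g(u)\ge-C|u|^p$.
- **(G2)** $g<0$ on $(u_+,u_-)$.
- **(G3)** No zero $z$ of $g$ satisfies $G(u_-)<G(z)<G(u_+)$.

By (G1), $g$ has finitely many zeros. If $f$ is convex and not affine on $[u_+,u_-]$, all three conditions hold with $p=1$, however fast $f$ grows.

**Theorem 1.** *Assume (G1)–(G3). For every admissible kernel there is a front $\phi$. It is of class $C^1$, and $\phi'\in L^1\cap L^\infty$. In particular, if (S1) and (S2) hold and $f$ is strictly convex, then (1.2) has a front for every pair $u_->u_+$.*

The proof uses four lemmas. We write $C_0$ for the real continuous functions that vanish at infinity, with the supremum norm.

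### B. Linear estimates

**Lemma 1.** *Under (S1) and (S2), $(1+\ell)^{-1}$ is the transform of an admissible kernel.*

**Proof.** By (S1), $1+\ell$ never vanishes, and $|1+\ell|\ge C^{-1}|\xi|^\alpha$ for $|\xi|\ge1$. Hence $r=(1+\ell)^{-1}-e^{-\xi^2}$ satisfies
$$|r|+|\xi r'|\le C\min(|\xi|^\alpha,|\xi|^{-\alpha}).$$
Split $r$ by a smooth dyadic partition into pieces $r_j$ supported where $|\xi|\sim2^j$, $j\in\mathbb Z$. The elementary inequality
$$\|v\|_1\le C\|\hat v\|_2^{1/2}\|\hat v'\|_2^{1/2}\tag{2.4}$$
bounds the $L^1$ norm of the inverse transform of $r_j$ by $C2^{-\alpha|j|}$. Thus $R\in L^1$. It is real because $\ell(-\xi)=\overline{\ell(\xi)}$, and (2.3) is an equality with $d=n$. ∎

We shall use Wiener's lemma [13]: if $v\in L^1$ and $1+\hat v$ has no real zero, then $(1+\hat v)^{-1}-1$ is the transform of an $L^1$ function. As in any Banach algebra, this inverse depends continuously on $v$.

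**Lemma 2.** *Let $R\in L^1$ be real, and let $a$ be a real continuous function with finite limits $a_\pm$ at $\pm\infty$. Suppose that $a_\pm\hat R(\xi)\ne1$ for all real $\xi$, and put $Tv=v-R*(av)$. Then:*

*(i) $T$ is a Fredholm operator on $C_0$.*

*(ii) If $v\in L^\infty$ and $Tv\in L^1$, then $v\in L^1$.*

**Proof.** Wiener's lemma gives $Q_\pm\in L^1$ with $\hat Q_\pm=\hat R/(1-a_\pm\hat R)$. The operator $I+a_\pm Q_\pm*$ is the inverse of $I-a_\pm R*$.

(i) Convolution with an $L^1$ kernel commutes, modulo compact operators, with multiplication by a continuous function that has limits at $\pm\infty$. Their product is compact if both limits are zero. Indeed, we may approximate the kernel by a continuous one of compact support, and the function by one that is constant near each infinity. The operators in question then have continuous compactly supported kernels.

Choose continuous $\beta_\pm$ with $\beta_++\beta_-=1$ and $\beta_\pm=1$ near $\pm\infty$. Since $\beta_\pm(a-a_\pm)\in C_0$, the operator $\sum_\pm\beta_\pm(I+a_\pm Q_\pm*)$ is a two-sided inverse of $T$ modulo compact operators.

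(ii) For either sign,
$$v=Q_\pm*\big((a-a_\pm)v\big)+(I+a_\pm Q_\pm*)Tv .$$
Use the upper sign for $x>L$ and the lower sign for $x<-L$. Then $V=|v|\mathbf 1_{|x|>L}$ satisfies $V\le P_L*V+r_L$, where $0\le r_L\in L^1$ and
$$P_L(x)=\big(|Q_+(x)|+|Q_-(x)|\big)\Big(\max_\pm\sup_{\pm y>L}|a(y)-a_\pm|+2\|a\|_\infty\mathbf 1_{|x|>2L}\Big).$$
Take $L$ so large that $\|P_L\|_1<1$. Since $V$ is bounded, iteration gives $V\le\sum_{j\ge0}P_L^{*j}*r_L\in L^1$. ∎

For admissible $R$, the hypothesis of Lemma 2 holds whenever $a_\pm\ne1$. This is because, by (2.3), $\hat R(\xi)$ is real and nonzero only at $\xi=0$.

### C. Energy and compactness

The next lemma takes the place of the Lyapunov function of [2].

**Lemma 3.** *Let $R$ be admissible and let the zeros of $g$ be simple. Let $\phi$ be a continuous solution of (2.2) with finite limits $z_\pm$ at $\pm\infty$. Then $g(z_\pm)=0$, $\phi\in C^1$ and $\phi'\in L^1\cap L^\infty$. With $w=F(\phi)$,*
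$$G(z_+)-G(z_-)=\frac1{2\pi}\int\frac{-\operatorname{Im}\hat R}{\xi}\,|\widehat{w'}|^2\,d\xi\ \ge\ \frac1{2\pi}\int\frac{d(\xi)}{\xi^2}\,|\widehat{\phi'}|^2\,d\xi .\tag{2.5}$$
*In particular, $G(z_+)>G(z_-)$ unless $\phi$ is constant.*

**Proof.** Taking limits in (2.2) gives $g(z_\pm)=0$. Write $R=R_1+R_2$, where $R_1\in C_c^\infty$ and $\|R_2\|_1\max_{|u|\le\|\phi\|_\infty}|F'(u)|\le\frac12$. Then
$$\|\phi(\cdot+h)-\phi\|_\infty\le|h|\,\|R_1'\|_1\|w\|_\infty+\tfrac12\|\phi(\cdot+h)-\phi\|_\infty ,$$
so $\phi$ is Lipschitz. Its derivative satisfies $\phi'=R*(F'(\phi)\phi')$ and is therefore continuous. Since $F'(z_\pm)\ne1$, Lemma 2 gives $\phi',w'\in L^1$.

The function $y=g(\phi)=w-\phi$ lies in $C_0$, and $y'\in L^1$. Let $\hat\gamma_s=e^{-s\xi^2}$ and $y_s=y-\gamma_s*y$. Then $y_s\in L^1\cap L^\infty$, because $\|y-y(\cdot-h)\|_1\le|h|\,\|y'\|_1$. Moreover,
$$i\xi\,\hat y_s=(1-e^{-s\xi^2})(1-\hat R)\,\widehat{w'},\qquad \widehat{\phi'}=\hat R\,\widehat{w'} .$$
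The real part of Plancherel's identity reads
$$\int y_s\phi'\,dx=\frac1{2\pi}\int(1-e^{-s\xi^2})\frac{-\operatorname{Im}\hat R}{\xi}\,|\widehat{w'}|^2\,d\xi .$$
As $s\to\infty$, $y_s\to y$ uniformly, so the left side tends to $G(z_+)-G(z_-)$. Monotone convergence on the right gives the equality in (2.5), and (2.3) gives the inequality. ∎

**Lemma 4.** *Assume (G1)–(G3). Let $R_j\to R$ in $L^1$, where all the kernels are admissible with the same $d$. Let $g_j\in C^1$ have the same simple zeros as $g$, with $\sup|g_j/g-1|\to0$. If $\phi_j$ is a front for $(R_j,g_j)$, then suitable translates of a subsequence converge uniformly on $\mathbb R$ to a front for $(R,g)$.*

**Proof.** *Step 1: high frequencies.* Choose an even Schwartz function $\rho$ with $0\le\hat\rho\le1$ and $\hat\rho=1$ on $[-1,1]$. Put $\rho_\varepsilon(x)=\varepsilon\rho(\varepsilon x)$ and $\phi_j^\varepsilon=\phi_j-\rho_\varepsilon*\phi_j$. By (2.5), the transforms of the $\phi_j^\varepsilon$ are bounded in
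$$\mathcal H_\varepsilon=L^2\big(\{|\xi|\ge\varepsilon\},\,d(\xi)\,d\xi\big).$$
This space embeds in $L^1$ by the Cauchy–Schwarz inequality. Hence $\|\phi_j^\varepsilon\|_\infty\le C_\varepsilon$. With $M_j=\|\phi_j\|_\infty$ we obtain
$$|\phi_j(x)-\phi_j(y)|\le C\varepsilon M_j|x-y|+2C_\varepsilon .\tag{2.6}$$

*Step 2: a uniform bound.* Suppose $M_j\to\infty$, and translate so that $|\phi_j(0)|=M_j$. By (2.6), along a subsequence $\phi_j/M_j$ tends locally uniformly to $1$ or to $-1$.

Choose an even $\eta\in C_c^\infty$ with $0\le\eta\le1$, equal to $1$ near $0$ and supported where $|1-\hat R|<\frac12$. Choose a Schwartz function $\kappa\ge0$ with $\kappa(0)>0$ and $\int\kappa=1$, whose transform is supported where $\eta=1$. For large $j$, Wiener's lemma defines $\Lambda_j\in L^1$ by
$$\hat\Lambda_j=\hat\kappa\,\big([1-\eta(1-\hat R_j)]^{-1}-1\big).$$
The $\Lambda_j$ converge in $L^1$, have integral zero, and satisfy $(\Lambda_j+\kappa)*R_j=\kappa$. Convolving (2.2) with $\Lambda_j+\kappa$ gives
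$$\kappa*g_j(\phi_j)=\Lambda_j*\phi_j .$$
For $q_j=g_j(\phi_j)/M_j^p$ it follows that $\|\kappa*q_j\|_\infty\le C$ and $(\kappa*q_j)(0)\to0$.

By (G1), $q_j\ge-C$. Since $\kappa\ge0$, the bound on $\kappa*q_j$ implies $\sup_x\int_x^{x+1}|q_j|\le C$. The tails of the integral $(\kappa*q_j)(0)$ are therefore small, uniformly in $j$. On any fixed interval, (G1) shows that for large $j$ the function $q_j$ has one sign and $|q_j|\ge c_0$, where $c_0>0$ does not depend on the interval. Thus $\liminf|(\kappa*q_j)(0)|\ge c_0$, a contradiction.

*Step 3: limits of translates.* The $\phi_j$ are now uniformly bounded, and they are equicontinuous by (2.2). So every sequence of translates has a subsequence that converges locally uniformly to a solution $\psi$ of (2.2).

Weak compactness in $\mathcal H_\varepsilon$ shows that $\psi-\rho_\varepsilon*\psi$ has an integrable transform, and hence lies in $C_0$. Since $\varepsilon$ is arbitrary, $\psi(x+h)-\psi(x)\to0$ as $|x|\to\infty$, for every $h$. By dominated convergence, $g(\psi)=F(\psi)-R*F(\psi)$ tends to zero at infinity. As $g$ has finitely many zeros, $\psi$ has limits at $\pm\infty$, and Lemma 3 applies to it.

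*Step 4: no splitting.* Let $\delta>0$ be smaller than the distance between any two zeros of $g$. Translate $\phi_j$ so that $0$ is the first point where $|\phi_j-u_-|=\delta$. A subsequential limit $\psi_1$ is nonconstant and goes from $u_-$ to a zero $z_1$ with $G(z_1)>G(u_-)$.

The convergence is uniform on $(-\infty,0]$. Otherwise other translates would converge to a solution that stays within $\delta$ of $u_-$ and is not identically $u_-$. Both of its limits would be $u_-$, contrary to Lemma 3.

Suppose the convergence is not uniform on $[0,\infty)$. Then along a subsequence there are points $y_j\to\infty$ and a number $\delta'\in(0,\delta)$ with $|\phi_j(y_j)-z_1|\ge\delta'$. Choose $L$ so that $|\psi_1-z_1|<\delta'/2$ on $[L,\infty)$. Let $s_j$ be the first point after $L$ where $|\phi_j-z_1|=\delta'$. Then $s_j\to\infty$, and a limit of $\phi_j(\cdot+s_j)$ is a nonconstant solution from $z_1$ to a zero $z_2$ with $G(z_2)>G(z_1)$.

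Repeat this construction. Because $g$ has finitely many zeros, after finitely many steps the translates converge uniformly on $[0,\infty)$. The last zero is then $u_+$, and
$$G(u_-)<G(z_1)<\dots<G(z_r)=G(u_+).$$
Condition (G3) forces $r=1$. Thus the first sequence already converges uniformly on $\mathbb R$. ∎

### D. Proof of Theorem 1

First let $g\in C^2$. Let $X$ be the set of continuous functions with limits $u_\pm$ at $\pm\infty$, which is an affine space over $C_0$. Put
$$R_0=e^{-x}\mathbf 1_{x>0},\qquad R_t=(1-t)R_0+tR .$$
After $d$ is replaced by $\min(d,\xi^2)$, both $R_0$ and $R$ satisfy (2.3). That inequality is convex in $\hat R$, so it holds for every $R_t$ with $0\le t\le1$. Fix $u_0\in(u_+,u_-)$ and define the $C^2$ map
$$H:[0,1]\times X\to C_0\times\mathbb R,\qquad H(t,\phi)=\big(\phi-R_t*F(\phi),\ \phi(0)-u_0\big).$$
Its zero set $Z$ is compact. This follows from Lemma 4, since the condition $\phi(0)=u_0$ keeps the translations bounded.

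At $t=0$ the equation is $\phi'=g(\phi)$, $\phi(0)=u_0$. By (G2) it has exactly one solution $\phi_0$, and $\phi_0\in X$. With $v=r+y$, the linear problem $D_\phi H(0,\phi_0)v=(r,s)$ becomes
$$y'=g'(\phi_0)y+F'(\phi_0)r,\qquad y(0)=s-r(0).$$
Its unique solution lies in $C_0$, because $g'(u_+)<0<g'(u_-)$. So this derivative is invertible. By Lemma 2 and connectedness, $D_\phi H$ is Fredholm of index $0$ everywhere. For later use we record that
$$v\mapsto v-R*(F'(\phi)v)\ \text{ has index 1 on }C_0\quad(R\text{ admissible},\ \phi\in X).\tag{2.7}$$

We use two results of Smale [14]. A $C^1$ Fredholm map is locally proper. A $C^2$ Fredholm map of index $1$, defined on an open subset of a separable Banach space, has a dense set of regular values.

Suppose $Z$ has no point with $t=1$. Choose a relatively open neighborhood $U$ of $Z$ such that $\overline U$ misses $\{t=1\}$ and $H$ is proper on $\overline U$. For every small $e\in C_0\times\mathbb R$, the set $H^{-1}(e)\cap\overline U$ is compact and lies in $U$. By properness and the inverse function theorem, it has exactly one point with $t=0$, and $D_\phi H$ is invertible there.

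Take $e$ to be a regular value of $H$ on $U\cap\{t>0\}$. Then $H^{-1}(e)\cap\overline U$ is a compact one-dimensional manifold with exactly one boundary point, which is impossible. Hence there is a front at $t=1$.

If $g$ is only $C^1$, write $g=\Pi\,q$, where $\Pi$ is a polynomial with the same simple zeros and $q$ is continuous and nonvanishing. Choose smooth $q_j$ with $\sup|q_j/q-1|\to0$. Adjust them by small bumps so that $g_j=\Pi q_j$ and $g$ have equal integrals between consecutive zeros. Each $g_j$ satisfies (G1)–(G3) and so has a front. Lemma 4 then gives a front for $g$.

The remaining assertions follow from Lemmas 1 and 3. ∎

**Remark 1.** If $f\in C^\infty$, the difference argument of Lemma 3 applies to each derivative in turn, in $L^2$ and in $L^\infty$. It gives $\phi^{(j)}\in L^2\cap L^\infty$ for all $j\ge1$. For symbols of polynomial growth, the front is then a classical solution of (1.2).

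**Remark 2.** Wiener's lemma also holds with the weight $(1+|x|)^s$, $s>0$ [13]. If $(1+|x|)^sR\in L^1$, the proof of Lemma 2(ii) therefore gives $(1+|x|)^s\phi'\in L^1$. The case $s=1$ is the localization assumed in [4, 5].

## III. Necessity of the area condition

For a cubic flux, dispersion of KdV or BBM type can destroy the profile of a classical shock [15, 16]. The same overshoot mechanism gives a converse to Theorem 1. For the fluxes below, the second order equations thus decide whether a front exists for every admissible kernel.

**Theorem 2.** *Assume (G1), and suppose that $g$ has at most one zero in each of $(-\infty,u_+)$ and $(u_-,\infty)$. The following are equivalent:*

*(a) There is a front for every admissible kernel.*

*(b) There is a front for $\ell=\delta\xi^2+i\xi$, for every real $\delta$.*

*(c) Conditions (G2) and (G3) hold.*

**Proof.** Theorem 1 gives (c)⇒(a), and Lemma 1 gives (a)⇒(b). Assume (b). The case $\delta=0$ is $\phi'=g(\phi)$, which forces (G2).

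Suppose a zero $z$ violates (G3). The substitution $\phi(x)\mapsto-\phi(-x)$, $g(u)\mapsto g(-u)$, $\delta\mapsto-\delta$ allows us to assume $z<u_+$. For $\delta<0$, a rescaling of $x$ gives $\phi''+\varepsilon\phi'=g(\phi)$ with $\varepsilon=|\delta|^{-1/2}$. Hence
$$\tfrac12\phi'(x)^2+\varepsilon\int_{-\infty}^x\phi'^2=G(\phi(x))-G(u_-).\tag{3.1}$$
The left side is positive, so $\phi$ never equals $u_-$. Thus $\phi<u_-$, and $\phi$ leaves the saddle $u_-$ with $\phi'<0$.

Let $x_1$ be the first zero of $\phi'$, or $+\infty$ if there is none. Then $g(\phi(x_1))\ge0$, so $\phi(x_1)\in[z,u_+]$. On $(-\infty,x_1)$, (3.1) gives $\phi'^2\le2\Delta$, where $\Delta=G(u_+)-G(u_-)$. Therefore
$$0<G(z)-G(u_-)\le G(\phi(x_1))-G(u_-)=\varepsilon\int_{-\infty}^{x_1}\phi'^2\le\varepsilon\sqrt{2\Delta}\,(u_--z).$$
This is false for small $\varepsilon$. ∎

**Remark 3.** For $f=u^3$ the third zero of $g$ is $-u_+-u_-$. When the three zeros are distinct, condition (c) reduces to $u_->u_+\ge0$.

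## IV. Non-uniqueness of the viscous waves

The front of (1.1) is a branch of the stable or unstable curve of a saddle, and it is unique up to translation. This property does not extend to (1.2).

**Theorem 3.** *There is a real kernel $J$, with $\hat J\in C_c^\infty(\mathbb R\setminus\{0\})$ and $\xi^2-\operatorname{Re}\hat J(\xi)\ge\nu_0\xi^2$ for some $\nu_0>0$, such that*
$$u_t+u_x+uu_x-u_{xxt}=u_{xx}+J*u\tag{4.1}$$
*has two fronts of speed $1$ from $1$ to $-1$ that are not translates of each other.*

In this section $u_\mp=\pm1$, $g(u)=(u^2-1)/2$ and $F'(u)=1+u$. The second front will carry a packet of short waves near its highest crest. We first solve an amplitude system for the packet. We then turn its solutions into exact fronts for a kernel that does not damp the packet, and finally we restore the damping.

### A. The amplitude system

For $h>0$ and $\lambda>1$, let
$$\hat E=(1+\xi^2+i\xi)^{-1},\qquad \hat S=(1+\lambda+h^2\xi^2)^{-1}.$$
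For $(\Phi,A)\in X\times C_0$ consider
$$\Phi=E*\big(F(\Phi)+A^2\big),\qquad A=S*\big((1+\Phi)A\big).\tag{4.2}$$
This is the system $-\Phi''+\Phi'=g(\Phi)+A^2$, $\ h^2A''+\Phi A=\lambda A$. Its linearization is
$$V=E*\big((1+\Phi)V+2AB\big),\qquad B=S*\big((1+\Phi)B+AV\big).\tag{4.3}$$

The off-diagonal terms of (4.3) are compact. The first diagonal block has index $1$ by (2.7). The second has index $0$, since $2\hat S<1$ allows us to deform $S$ to zero in Lemma 2. So (4.3) has index $1$. We call a solution of (4.2) *nondegenerate* if the kernel of (4.3) is one-dimensional. The linearization is then onto.

**Claim.** *For suitable $h$ and $\lambda$, system (4.2) has nondegenerate solutions $(\Phi_0,0)$ and $(\Phi,A)$ with $A\not\equiv0$.*

**Proof.** Let $\Phi_0$ be the front of $-\Phi''+\Phi'=g(\Phi)$. Since $-1$ is a saddle, the kernel of $L_0=-\partial_x^2+\partial_x-\Phi_0$ in $C_0$ is spanned by $\Phi_0'$. Since $1$ is a spiral point, $\max\Phi_0>1$. The function $\frac12\Phi_0'^2+G(\Phi_0)$ is strictly increasing, so this maximum is attained at a single point $x_0$.

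The essential spectrum of $h^2\partial_x^2+\Phi_0$ is $(-\infty,1]$. By the variational principle, the top $\lambda_0$ of its spectrum tends to $\Phi_0(x_0)$ as $h\to0$. For small $h$ it is therefore a simple eigenvalue, with an eigenfunction $A_0>0$ normalized by $\int A_0^2=1$.

Fix the translation by prescribing $\Phi$ at a point where $\Phi_0'\ne0$. Near $\Phi_0$, the first equation of (4.2) then determines $\Phi$ as a smooth function of $A^2$. We apply the Lyapunov–Schmidt reduction at a simple eigenvalue [17] to the second equation. It gives $A=\varepsilon A_0+O(\varepsilon^3)$ and the reduced equation
$$\varepsilon\big[\lambda_0-\lambda+\mu\varepsilon^2+O(\varepsilon^4)\big]=0,\qquad \mu=\int\Phi_1A_0^2,\tag{4.4}$$
where $\Phi_1\in C_0$ solves $L_0\Phi_1=A_0^2$. Multiplying the eigenvalue equation by $A_0'$ gives $\int\Phi_0'A_0^2=0$, so $\mu$ does not depend on the choice of $\Phi_1$.

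If $\mu\ne0$, then for suitable $\lambda$ near $\lambda_0$, equation (4.4) has a simple root at $0$ and a simple nonzero root. These give the two nondegenerate solutions. It remains to show that $\mu\neq0$ for small $h$.

Let $\Gamma(\cdot,y)$ solve $L_0\Gamma=0$ with $\Gamma(y,y)=0$ and $\partial_x\Gamma(y,y)=-1$. Then $|\Gamma(x,y)|\le Ce^{C|x-y|}$. There is also an $r>0$ such that $\Gamma(x,y)\ge(y-x)/2$ for $x<y$ in $I=[x_0-r,x_0+r]$. Neither bound involves $h$.

The eigenvalue equation gives $\|A_0'\|_2\le C/h$, so $A_0^2\le C_1/h$. For small $h$, the difference $\lambda_0-\Phi_0$ is bounded below by a fixed positive constant on $|x-x_0|\ge r/2$. The maximum principle then gives
$$A_0(x)^2\le C_1h^{-1}e^{-c_1|x-x_0|/h}\qquad(x\notin I),$$
with $c_1>0$ independent of $h$. We may therefore take
$$\Phi_1(x)=-\int_x^\infty\Gamma(x,y)A_0(y)^2\,dy .$$
This function tends to zero at $+\infty$ by the bounds above. It tends to zero at $-\infty$ because both characteristic roots of $L_0$ there have positive real part. Thus
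$$-\mu=\iint_{x<y}\Gamma(x,y)\,A_0(x)^2A_0(y)^2\,dx\,dy .$$

The part of this integral outside $I\times I$ is exponentially small in $1/h$. For the probability density $A_0(x)^2A_0(y)^2$, the strip $|x-y|\le h/(4C_1)$ has mass at most $\frac12$, while the mass of $I\times I$ tends to $1$. So the part inside $I\times I$ is at least a fixed positive multiple of $h$. Hence $\mu<0$ for small $h$. ∎

Fix these $h$ and $\lambda$. We also need the equation
$$\tilde B=S*\big((1+\Phi)\tilde B\big).\tag{4.5}$$
It is a second order ODE, and its solutions in $C_0$ are the multiples of $A$. With $\Phi_0$ in place of $\Phi$ it has only the zero solution, by nondegeneracy.

### B. Exact solutions with an undamped packet

Let $\chi$ be smooth and even, with $0\le\chi\le1$, equal to $1$ near $0$, positive on $(-1,1)$ and zero elsewhere. Put
$$\hat E_N=\chi(\xi/N)\hat E,\qquad\hat S_N=\chi\big(\xi/(3N)\big)\hat S .$$
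By (2.4), $E_N\to E$ and $S_N\to S$ in $L^1$. For large $N$, the implicit function theorem gives nearby solutions of (4.2) with these kernels. We again call them $(\Phi_0,0)$ and $(\Phi,A)$. Lemma 2(ii) gives $A\in L^1$. Since $S_N'\in L^1$, also $A'\in L^1$, and a second use of Lemma 2(ii) gives $\Phi'\in L^1$.

By the *spectrum* of a bounded function we mean the support of its transform. Let $[-\sigma,\sigma]$ and $[-\tau,\tau]$ be the convex hulls of the spectra of $\Phi$ and $A$. Then $\sigma\le N$. As $N\to\infty$, $\Phi$ tends uniformly to a nonconstant function. Bernstein's inequality $\|\Phi'\|_\infty\le\sigma\|\Phi\|_\infty$ therefore gives $\sigma\ge3\delta$, with $\delta>0$ independent of $N$. Put
$$w_0=F(\Phi)+A^2,\qquad w_1=(1+\Phi)A .$$
The transform $\hat w_1$ is continuous, and $\hat w_0$ is continuous away from $0$.

The theorem of supports [18, Thm. 4.3.3] states that convex hulls of supports add under convolution of compactly supported distributions. So the spectrum of $w_1$ has hull $[-\sigma-\tau,\sigma+\tau]$. If $\sigma+\tau\le3N$, then $\hat A=\hat S_N\hat w_1$ would have the same support as $\hat w_1$, which is false. Hence $\tau>2N$, and the spectrum of $w_0$ has hull $[-2\tau,2\tau]$.

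Now multiply $\hat S_N$ by a smooth even cutoff with values in $[0,1]$ and slope at most $2/\delta$. Take it equal to $1$ on $[-\tau,\tau]$ and to $0$ outside $[-\tau-\delta,\tau+\delta]$. We keep the name $S_N$ for the result. Both solutions are unchanged, and $S_N\to S$ in $L^1$ still holds because $\tau\to\infty$.

Kernels of Fredholm operators do not grow in dimension under small perturbations. We can therefore fix $N$ so large that both solutions are nondegenerate and the statements about (4.5) remain true.

Since $3\tau+\sigma\ge3\tau+3\delta$, we can choose $\xi_0\in(0,2\tau)$ and $\xi_1>0$ such that
$$\hat w_0(\xi_0)\ne0,\qquad\hat w_1(-\xi_1)\ne0,\qquad K:=\xi_0+\xi_1>3\tau+2\delta .\tag{4.6}$$
Define $R_*(x)=E_N(x)+2S_N(x)\cos Kx$. Its transform is supported in three disjoint bands, centered at $0$ and $\pm K$. If $y$ is bounded with spectrum in $[-2\tau-\delta,2\tau+\delta]$, then (4.6) gives
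$$R_**(ye^{ijKx})=\begin{cases}E_N*y,&j=0,\\ (S_N*y)\,e^{ijKx},&j=\pm1,\\ 0,&j=\pm2.\end{cases}\tag{4.7}$$

For real $\theta$, put $\vartheta=Kx+\theta$ and $\phi_\theta=\Phi+2A\cos\vartheta$. Then
$$W_\theta:=F(\phi_\theta)=w_0+2w_1\cos\vartheta+A^2\cos2\vartheta .$$
By (4.2) and (4.7), each $\phi_\theta$ is a front for $R_*$, and so is $\Phi_0$.

### C. Damping restored

Let $Tv=v-R_**((1+\phi_\theta)v)$. Along the deformation $E_N+2tS_N\cos Kx$, $0\le t\le1$, the hypothesis of Lemma 2 holds with $a_+=0$ and $a_-=2$. Since $E_N$ is admissible, (2.7) shows that $T$ has index $1$.

If $Tv=0$, we split $v$ into its three bands and write
$$v=V+2B\cos\vartheta+2\tilde B\sin\vartheta .$$
Here $V,B,\tilde B\in C_0$ have spectra in $[-\tau-\delta,\tau+\delta]$. By (4.7), $(V,B)$ solves (4.3) and $\tilde B$ solves (4.5), with the kernels $E_N$ and $S_N$. Thus $\dim\ker T\le2$, and the range of $T$ has codimension at most one. At $\Phi_0$ the same computation gives a one-dimensional kernel, so the linearization there is onto.

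Put
$$Y=\partial_\theta W_\theta=-2w_1\sin\vartheta-2A^2\sin2\vartheta\in L^1 .$$
Since $S_N$ is even, the argument for (4.7) shows that the convolution of $Y$ with $R_*(-x)$ is $-2A\sin\vartheta=\partial_\theta\phi_\theta$. As $Y=(1+\phi_\theta)\partial_\theta\phi_\theta$, it follows that $\int Y\,Tv=0$ for every $v\in C_0$.

Near $\xi_0$ we have $\hat W_\theta(\xi)=\hat w_0(\xi)+e^{i\theta}\hat w_1(\xi-K)$. By (4.6) we can fix $\theta$ so that $\partial_\theta|\hat W_\theta(\xi_0)|^2\ne0$. Let $\hat P\ge0$ be a smooth even bump supported close enough to $\pm\xi_0$. Then
$$\int Y\,(P*W_\theta)\,dx=\frac1{4\pi}\int\hat P\;\partial_\theta|\hat W_\theta|^2\,d\xi\ne0 .$$
Hence $P*W_\theta$ is not in the range of $T$. The map $(v,s)\mapsto Tv-sP*W_\theta$ is therefore onto $C_0$.

Now define
$$\hat R^\varepsilon=\hat R_*+\big(1-\chi(\xi/N)\big)\big(1-(1-\varepsilon)\chi(\varepsilon\xi)\big)\hat E .$$
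By (2.4), $R^\varepsilon\to R_*$ in $L^1$ as $\varepsilon\downarrow0$. The implicit function theorem gives real numbers $s_\varepsilon\to0$ such that the kernel $R=R^\varepsilon+s_\varepsilon P$ has a front close to $\phi_\theta$. Since the linearization at $\Phi_0$ is onto, the same kernel also has a front close to $\Phi_0$.

For small $\varepsilon$ these two fronts are not translates. To see this, convolve with a Schwartz function whose transform is $1$ on the two outer bands and $0$ on the middle one, and take the supremum norm. The resulting functional is continuous and translation invariant. It vanishes at $\Phi_0$ and is positive at $\phi_\theta$.

Finally, $\hat S_N$ and $\hat P$ are real. So $\operatorname{Im}\hat R$ equals $\operatorname{Im}\hat E$ times a positive function, and $\hat R=\hat E$ both near $0$ and near infinity. Hence $\ell=1/\hat R-1$ is smooth and satisfies $\xi\operatorname{Im}\ell\ge\nu_0\xi^2$ for some $\nu_0>0$. It equals $\xi^2+i\xi$ outside a compact subset of $\mathbb R\setminus\{0\}$. With
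$$\hat J=i\xi\,(\ell-\xi^2-i\xi),$$
equation (2.1) is the profile equation of (4.1) at $c=1$, and $\xi^2-\operatorname{Re}\hat J=\xi\operatorname{Im}\ell$. This proves Theorem 3. ∎

**Remark 4.** By Remarks 1 and 2, the two fronts are smooth and their difference decays faster than any power of $|x|$. Neither front can therefore attract all localized perturbations, even up to translation. The same $\ell$ also arises with $b=0$. After a rescaling, the example thus belongs to the class of [4, 5], where uniqueness consequently fails without an additional hypothesis.

## V. Summary

The fronts of the dissipative BBM equation persist, at every amplitude, for any strictly convex flux and any multipliers satisfying (S1) and (S2). For nonconvex fluxes satisfying (G1), conditions (G2) and (G3) give a front for every admissible kernel. They are also necessary when the chord meets the flux at most once on each side of the shock.

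Uniqueness can fail even for the quadratic flux. Our example changes the damping as well as the dispersion, so it does not decide uniqueness when $n=\nu\xi^2$ exactly. We have not addressed the stability of the fronts.
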